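\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\hth}{\hat\theta}
\newcommand{\ath}{\theta_{\rm alg}}
\newcommand{\id}{{\rm id}}
\newcommand{\vol}{{\rm vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

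\title[Mirror volume and Chern number inequalities]
{Mirror volume and Chern number inequalities for deformed Hermitian Yang--Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deformed Hermitian Yang--Mills (dHYM) connection has a real lifted angle, the ``mirror'' of the grading of a special Lagrangian submanifold. Collins, Xie and Yau proposed to compute it as the winding angle of the central charge along a ray of K\"ahler classes. This requires certain Chern number inequalities, which were known for supercritical angles up to dimension $4$.

We determine the dimensions $n$ in which these inequalities hold.
(1) We prove them for all angles if $n\le 4$, and for hypercritical angles if $n\le 9$. From the fact that dHYM connections are calibrated for the ``mirror'' volume, we also obtain a different Chern number inequality that is valid for all angles in every dimension.
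(2) We show that both bounds are optimal. There are supercritical counterexamples for every $n\ge5$ and hypercritical counterexamples for every $n\ge10$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\om)$ be a compact connected K\"ahler manifold of complex dimension $n$ and $L\to X$ be a Hermitian line bundle. For a Hermitian connection $\n$, let $\alpha=\ii F_\n/2\pi$ be its Chern form. We call $\n$ a \emph{deformed Hermitian Yang--Mills (dHYM) connection} if $\alpha$ is of type $(1,1)$ and its eigenvalues $\lambda_1,\dots,\lambda_n$ with respect to $\om$ satisfy
\[
\sum_{j=1}^n\arctan\lambda_j=\hth
\]
for a constant $\hth\in(-n\pi/2,n\pi/2)$, the \emph{lifted angle}. The angle is \emph{supercritical} if $\hth>(n-2)\pi/2$ and \emph{hypercritical} if $\hth>(n-1)\pi/2$. These connections arise from special Lagrangian sections of torus fibrations by the real Fourier--Mukai transform \cite{LYZ}, and the basic invariants correspond as follows.
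$$
\xymatrix@C=5em{
\left\{\mbox{\begin{tabular}{c} volume, period and grading\\ of a special Lagrangian\end{tabular}}\right\}
\ar@{<->}[r]^-{mirror}
&\left\{\mbox{\begin{tabular}{c} $V(\n)$, $Z(1)$ and $\hth$\\ of a dHYM connection\end{tabular}}\right\}}
$$
Here $V(\n)=\int_X\sqrt{\det(\id_{TX}+\alpha^\sharp)}\,\vol$ is the ``mirror'' volume, or Dirac--Born--Infeld action, and
\begin{equation}\label{eq:Z}
Z(t)=\frac{\int_X(t\om+\ii\alpha)^n}{\int_X\om^n}
=\sum_{k=0}^n\binom nk(\ii)^k a_k\,t^{n-k},
\qquad
a_k=\frac{c_1(L)^k\cdot[\om]^{n-k}}{[\om]^n}.
\end{equation}
The function $Z(t)$ is a constant multiple of the central charge $\int_Xe^{-\ii t\om}{\rm ch}(L)$.

The number $Z(1)$ determines $\hth$ only modulo $2\pi$, whereas a stability condition needs a real phase. Collins, Xie and Yau \cite{CXY} therefore proposed the following lift. If $Z(t)\ne0$ for all $t\ge1$, take the continuous branch of $\arg Z(t)$ that tends to $0$ as $t\to\infty$, and define the \emph{algebraic lifted angle} by $\ath=\arg Z(1)$. We say that a dHYM connection \emph{satisfies the Chern number inequalities} if
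\begin{equation}\tag{C}\label{eq:C}
Z(t)\neq0\ \mbox{ for all }t\ge1\qquad\mbox{and}\qquad\ath=\hth .
\end{equation}
For a supercritical connection, \eqref{eq:C} amounts to
\begin{equation}\label{eq:known}
a_3<9a_1a_2\quad(n=3),\qquad\qquad
\frac{a_3}{a_1}-6a_2+\frac{a_1a_4}{a_3}<0\quad(n=4).
\end{equation}

\begin{problem}[\cite{CXY}, {\cite[Section 8]{CY}}; see also \cite{CSh}]\label{prob}
Does a dHYM connection satisfy \eqref{eq:C} in every dimension, at least when its angle is supercritical or hypercritical?
\end{problem}

The case $n\le2$ is elementary. The first inequality in \eqref{eq:known} is proved in \cite{CXY}. The second was conjectured by Collins and Yau \cite{CY} and proved by Han and Jin \cite{HJ}. As far as we know, the problem has been open for every $n\geq5$, and for $n=4$ when $|\hth|<\pi$. In this paper we answer it in every dimension, for each of the three ranges of angles.

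\medskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Range of $\hth$ & \eqref{eq:C} always holds & \eqref{eq:C} can fail\\ \hline\hline
arbitrary & $n\le4$ & $n\ge5$\\
supercritical & $n\le4$ & $n\ge5$\\
hypercritical & $n\le9$ & $n\ge10$\\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{The ``mirror'' volume and Chern number inequalities}

Theorem \ref{main:vol} below uses the method of Kawai and Yamamoto \cite{KY}. They write the square of the density of $V$ as a sum of squares whose leading term integrates to a characteristic number, and deduce that the solutions minimize $V$ with a topological minimum value. For curvature of type $(1,1)$ the relevant identity goes back to Jacob and Yau \cite{JY}. If a second calibration gives another topological lower bound for $V$, comparing the two produces an inequality between Chern numbers.

\begin{theorem}[Theorem \ref{thm:vol}]\label{main:vol}
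A dHYM connection $\n$ of any angle and in any dimension satisfies $Z(1)=e^{\ii\hth}\,V(\n)/{\rm Vol}(X)$ and
\[
|Z(1)|^2\ \ge\ \sum_{k=0}^n\binom nk a_k^2 .
\]
Equality holds if and only if $\alpha$ is a constant multiple of $\om$.
\end{theorem}

For $n=2$ this is the Hodge index inequality, and for $n=3$ it leads to the first inequality in \eqref{eq:known}. It controls the path $Z(t)$ at its endpoint. Combining this with Hodge index type inequalities, we control the whole path in the following cases.

\begin{theorem}[Theorems \ref{thm:nine} and \ref{thm:four}]\label{main:pos}
A dHYM connection satisfies \eqref{eq:C} in each of the following cases.
\begin{enumerate}
\item $n\le4$ and $\hth$ is arbitrary.
\item $n\le9$, $\hth$ is supercritical and $c_1(L)$ is a K\"ahler class. This includes all hypercritical connections with $n\le 9$.
\end{enumerate}
\end{theorem}

The new case in (1) is $n=4$ with $|\hth|<\pi$, where the equation has no convexity. There we use a pointwise form of the Hodge index theorem (Proposition \ref{prop:touch}).

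For (2), we show that $(\hth-\ath)/2\pi$ counts the zeros of $\int_X(\alpha+z\om)^n$ in a quadrant. For K\"ahler classes, this polynomial is the analogue of the Steiner polynomial of two convex bodies. Henk, Hern\'andez Cifre and Saor\'in \cite{HHS} proved that the nonzero roots of all Steiner polynomials lie in the left half-plane exactly when $n\le9$. Both the number $9$ and the polynomial that we use in dimension $10$ come from their work.

\subsection{Counterexamples in dimensions 5 and 10}

\begin{theorem}[Theorems \ref{thm:five} and \ref{thm:ten}]\label{main:neg}
Consider the following two ways in which \eqref{eq:C} can fail.
\begin{itemize}
\item[(a)] $Z(t_0)=0$ for some $t_0>1$.
\item[(b)] $Z(t)\ne0$ for all $t\ge1$, but $\ath\le\hth-2\pi$.
\end{itemize}
\begin{enumerate}
\item For every $n\ge5$, each of (a) and (b) occurs for a supercritical dHYM connection on a projective $n$-fold.
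\item For every $n\ge10$ and $\varepsilon>0$, each of (a) and (b) occurs for a dHYM connection with $\hth>n\pi/2-\varepsilon$ on an ample line bundle over a projective $n$-fold.
\item If $n$ is allowed to vary, $\hth-\ath$ is unbounded among hypercritical connections.
\end{enumerate}
\end{theorem}

The examples in (1) are explicit and use the Calabi ansatz of Jacob and Sheu \cite{JS}. The difficulty in (2) is that K\"ahler classes with suitable intersection numbers need not carry a solution. We overcome it with the following approximation theorem for the J-equation, which is the small radius limit of the dHYM equation.

\begin{theorem}[Theorem \ref{thm:approx}]\label{main:approx}
Let $A,\Lambda$ be nef rational classes on a connected projective manifold of dimension $n-2\ge1$. Then
\[
\sum_{j=2}^n\binom nj\,(A^{n-j}\cdot\Lambda^{j-2})\,z^j
\]
is a limit of positive multiples of polynomials $\int_X(A_X+zW)^n$, where $X$ is a projective $n$-fold and $A_X,W$ are ample rational classes for which the J-equation is solvable.
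\end{theorem}

No stability is assumed for $(A,\Lambda)$. The manifold $X$ is a $\PP^1$-bundle over the product of a curve and a finite cover of its Jacobian. A twist by the Poincar\'e bundle, the kernel of the Fourier--Mukai transform, makes the equation solvable and disappears from the Chern numbers in the limit.

The solvability of the supercritical equation was studied in \cite{CJY} and characterized by conditions on subvarieties in \cite{Chen,CLT}. Other conjectures in \cite{CJY,CY} about such conditions were disproved in \cite{CL,Zha,COS}. Problem \ref{prob} concerns only the Chern numbers of $X$ itself. It cannot be tested on homogeneous solutions, since \eqref{eq:C} is automatic when the $\lambda_j$ are constant.

\subsection*{Organization of this paper}
Section \ref{sec:basic} collects the known results that we use. In Section \ref{sec:vol} we prove Theorem \ref{main:vol} and the formula for $\hth-\ath$. Section \ref{sec:pos} contains the proof of Theorem \ref{main:pos}. The supercritical counterexamples are given in Section \ref{sec:five}. Theorem \ref{main:approx} and the hypercritical counterexamples are in Section \ref{sec:ten}. The purely algebraic lemmas are proved in Appendix \ref{app:alg}, and Appendix \ref{app:not} lists the notation.

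\section{Basics on Chern numbers and the J-equation}\label{sec:basic}

All manifolds are compact and connected. We set $d^c=\ii(\bar\partial-\partial)/4\pi$. By the $\partial\bar\partial$-lemma, every closed real $(1,1)$-form with integral class on a K\"ahler manifold is the Chern form of a Hermitian connection on a line bundle.

\subsection{Chern numbers}
For a real $(1,1)$-form $\alpha$, let $\sigma_k(\alpha)=\sigma_k(\lambda)$ be the $k$-th elementary symmetric function of its eigenvalues with respect to $\om$. Averages over $X$ are taken with respect to $\vol=\om^n/n!$. If $\alpha$ is closed, the average of $\sigma_k(\alpha)$ is
\[
S_k=\binom nk a_k,\qquad a_k=\frac{\int_X\alpha^k\wedge\om^{n-k}}{\int_X\om^n}.
\]
Set
\begin{equation}\label{eq:q}
q(z)=\frac{\int_X(\alpha+z\om)^n}{\int_X\om^n}=\sum_{k=0}^nS_kz^{n-k}.
\end{equation}
Thus $q(z)$ is the average of $\prod_j(\lambda_j+z)$, and for real $t$ we have
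\begin{equation}\label{eq:Zq}
Z(t)=(\ii)^n\,\overline{q(\ii t)}.
\end{equation}

For $n\geq2$, the Hodge index theorem gives $a_1^2\ge a_2$ for every real $(1,1)$-class. We also use the Khovanskii--Teissier inequalities in the following form. The case $m=n$ is classical, and the general case is proved in \cite{Col,Xiao}.

\begin{proposition}\label{prop:KT}
Let $\alpha$ be a closed real $(1,1)$-form with $\sigma_1(\alpha),\dots,\sigma_m(\alpha)>0$ everywhere. Then $a_k^2\ge a_{k-1}a_{k+1}$ for $1\le k\le m-1$.
\end{proposition}

\subsection{A linear equation}

\begin{lemma}\label{lem:linear}
Let $P$ be a real scalar second order elliptic operator on $X$ with smooth coefficients and $P1=0$. Then $(\phi,\kappa)\mapsto P\phi-\kappa$ is an isomorphism
\[
\Big\{\phi\in C^{2,1/2}(X)\ \Big|\ \int_X\phi\,\vol=0\Big\}\times\R\longrightarrow C^{0,1/2}(X).
\]
\end{lemma}

\begin{proof}
The map has index $0$. If $P\phi=\kappa$, then $\kappa=0$ by evaluation at a maximum and a minimum of $\phi$. The strong maximum principle then gives $\phi=0$.
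\end{proof}

\subsection{The J-equation}
Let $A,W$ be K\"ahler classes on $X$ and set $c=nA^{n-1}\cdot W/A^n$. For K\"ahler forms $\alpha\in A$ and $\om\in W$, let $\mu_j=1/\lambda_j$ be the eigenvalues of $\om$ with respect to $\alpha$. The number $c$ is the mean value of $\tr_\alpha\om=\sum_j\mu_j$ with respect to $\alpha^n$.

\begin{definition}
The pair $(A,W)$ is \emph{J-solvable} if for every K\"ahler form $\om\in W$ there is a K\"ahler form $\alpha\in A$ with $\tr_\alpha\om=c$.
\end{definition}

\begin{theorem}[\cite{SW}, \cite{CSz}]\label{thm:SW}
Suppose that there are K\"ahler forms $\alpha\in A$ and $\om\in W$ such that $\sum_{j\ne k}\mu_j<c$ on $X$ for every $k$. Then $(A,W)$ is J-solvable.
\end{theorem}

Solvability for the given $\om$ is the theorem of Song and Weinkove \cite{SW}. Independence of the choice of $\om\in W$ is due to Collins and Sz\'ekelyhidi \cite{CSz}.

J-solvability is preserved by multiplying either class by a positive number, by taking products of manifolds, and by replacing $W$ with $W+sA$ for $s\ge0$. The next lemma makes precise the small radius limit observed in \cite{CXY}.

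\begin{lemma}\label{lem:JtodHYM}
Let $(A,W)$ be J-solvable and $\om\in W$ be a K\"ahler form. For all large $k$, the class $kA$ contains a K\"ahler form for which $\sum_j\arctan\lambda_j$ is a constant $\hth_k$. Moreover $\hth_k\to n\pi/2$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Take $\alpha_0\in A$ with $\tr_{\alpha_0}\om=c$. Let $M_\phi$ be the endomorphism that represents $\om$ with respect to $\alpha_0+dd^c\phi$, and set
\[
G(\tau,\phi)=\tau^{-1}\tr\arctan(\tau M_\phi)=\tr M_\phi-\frac{\tau^2}3\tr M_\phi^3+\cdots.
\]
This is a smooth map from a neighborhood of $(0,0)$ in $\R\times C^{2,1/2}$ to $C^{0,1/2}$, and $G(0,0)=c$. Its derivative in $\phi$ at $(0,0)$ is elliptic and annihilates constants.

By Lemma \ref{lem:linear} and the implicit function theorem, for small $\tau$ there are functions $\phi_\tau\to0$ and constants $c_\tau\to c$ with $G(\tau,\phi_\tau)=c_\tau$. Elliptic regularity shows that $\phi_\tau$ is smooth. For $\tau=1/k$, the form $k(\alpha_0+dd^c\phi_\tau)$ has angle $n\pi/2-c_\tau/k$.
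\end{proof}

\section{The volume functional and the lifted angle}\label{sec:vol}

Let $g$ be the K\"ahler metric. For a real $2$-form $\alpha$, define $\alpha^\sharp$ by $g(\alpha^\sharp u,v)=\alpha(u,v)$. In a suitable orthonormal coframe we have $\alpha=\sum_j\lambda_je^{2j-1}\wedge e^{2j}$, and hence
\begin{equation}\label{eq:det}
\det(\id_{TX}+\alpha^\sharp)=\prod_{j=1}^n(1+\lambda_j^2)=\sum_{k=0}^n\left|\frac{\alpha^k}{k!}\right|^2=|e^\alpha|^2 .
\end{equation}
If $\alpha$ is of type $(1,1)$, the $\lambda_j$ can be taken to be its eigenvalues, and
\begin{equation}\label{eq:mirror}
\frac{(\om+\ii\alpha)^n}{n!}=e^{\ii\sum_j\arctan\lambda_j}\sqrt{\det(\id_{TX}+\alpha^\sharp)}\ \vol .
\end{equation}
See \cite[Appendix A and Section 6]{KY} and \cite{JY} for these identities. Our conventions differ from those of \cite{KY} by rescaling $\om$ and replacing $L$ with its dual.

\begin{theorem}\label{thm:vol}
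Every Hermitian connection $\n$ on $L$ satisfies
\begin{equation}\label{eq:cal}
\frac{V(\n)}{{\rm Vol}(X)}\ge\Big(\sum_{k=0}^n\binom nka_k^2\Big)^{1/2},
\end{equation}
with equality if and only if $\alpha=a_1\om$. If $\n$ is a dHYM connection, then
\begin{equation}\label{eq:Z1}
Z(1)=e^{\ii\hth}\frac{V(\n)}{{\rm Vol}(X)},\qquad\mbox{and hence}\qquad
|Z(1)|^2\ge\sum_{k=0}^n\binom nka_k^2 .
\end{equation}
\end{theorem}

\begin{proof}
Consider the parallel form $\Psi=\sum_ka_k\om^k/k!$. We have $|\om^k/k!|^2=\binom nk$ and $*(\om^k/k!)=\om^{n-k}/(n-k)!$. Therefore
\[
|\Psi|^2=\sum_k\binom nka_k^2,\qquad
\int_X\langle e^\alpha,\Psi\rangle\,\vol=\sum_ka_k\int_X\frac{\alpha^k\wedge\om^{n-k}}{k!\,(n-k)!}=|\Psi|^2\,{\rm Vol}(X).
\]
By \eqref{eq:det}, $\langle e^\alpha,\Psi\rangle\le|\Psi|\sqrt{\det(\id_{TX}+\alpha^\sharp)}$. Integration gives \eqref{eq:cal}.

Equality holds exactly when $e^\alpha$ is proportional to $\Psi$ at every point. Both have degree zero part $1$, so this means $\alpha=a_1\om$. Finally, integrating \eqref{eq:mirror} gives \eqref{eq:Z1}.
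\end{proof}

\begin{remark}
For $n=3$, the inequality in \eqref{eq:Z1} reads
\begin{equation}\label{eq:three}
(a_1^2-a_2)+(a_2^2-a_1a_3)\ge0 .
\end{equation}
In every dimension, \eqref{eq:Z1} shows that $Z(1)\ne0$, and that $\ath\equiv\hth$ modulo $2\pi$ whenever $\ath$ is defined.
\end{remark}

\begin{proposition}\label{prop:defect}
Let $\n$ be a supercritical dHYM connection with $Z(t)\ne0$ for all $t\ge1$. Let $N$ be the number of zeros of $q$ in $\{\re z>0,\ \im z>1\}$, counted with multiplicity. Then
\[
\ath=\hth-2\pi N .
\]
\end{proposition}

\begin{proof}
Set $\vartheta=n\pi/2-\hth\in(0,\pi)$. At each point of $X$, the numbers $\arg(\lambda_j+s+\ii)\in(0,\pi)$ decrease in $s$, and their sum at $s=0$ is $\vartheta$. Hence $\im\prod_j(\lambda_j+s+\ii)>0$ for $s\ge0$. Averaging gives $\im q(s+\ii)>0$ for $s\ge0$, and $\arg q(\ii)=\vartheta$.

Apply the argument principle to the quadrant. Along the ray from $\ii$ to $\ii+\infty$, $\arg q$ changes by $-\vartheta$. Along a large quarter circle, its change tends to $n\pi/2$. Along the imaginary axis from infinity down to $\ii$, it changes by $-\ath$, by \eqref{eq:Zq}. Thus $2\pi N=n\pi/2-\vartheta-\ath=\hth-\ath$.
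\end{proof}

\section{The Chern number inequalities in low dimensions}\label{sec:pos}

\subsection{Dimension at most 9}

\begin{theorem}\label{thm:nine}
Let $n\le9$ and $\n$ be a supercritical dHYM connection such that $c_1(L)$ is a K\"ahler class. Then \eqref{eq:C} holds. In particular, \eqref{eq:C} holds if $2\le n\le9$ and $\hth\ge(n-1)\pi/2$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:KT} to a K\"ahler form in $c_1(L)$. It shows that $a_0,\dots,a_n$ is a positive log-concave sequence. By Lemma \ref{lem:stable}, all zeros of $q$ have negative real part. Then \eqref{eq:C} follows from \eqref{eq:Zq} and Proposition \ref{prop:defect}.

If $n\geq2$ and $\hth\ge(n-1)\pi/2$, then $\arctan\lambda_j>\hth-(n-1)\pi/2\ge0$ for all $j$. So $\alpha$ is a K\"ahler form.
\end{proof}

\subsection{A pointwise form of the Hodge index theorem}
Let $n\ge2$. On real $(1,1)$-forms at a point, regarded as Hermitian matrices, $\sigma_2(\beta)=((\tr\beta)^2-\tr\beta^2)/2$ is a Lorentzian quadratic form. Let $Q$ be its polarization and
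\[
\Gamma=\{\beta\mid\sigma_1(\beta)>0,\ \sigma_2(\beta)>0\}
\]
be its forward cone. The cone $\Gamma$ is convex, $\sqrt{\sigma_2}$ is concave on it, and
\begin{equation}\label{eq:revCS}
\sigma_2(\beta)\,\sigma_2(\eta)\le Q(\beta,\eta)^2\qquad\mbox{for all }\beta\mbox{ and all }\eta\in\Gamma.
\end{equation}
The idea of solving a linear equation and integrating \eqref{eq:revCS} is used for Hodge index theorems in \cite{Buc,Xiao}. Adding the maximum principle gives information at a point.

\begin{proposition}\label{prop:touch}
Let $\gamma$ be a closed real $(1,1)$-form. Suppose that the average of $\sigma_1(\gamma)$ is positive and that the average $m$ of $\sigma_2(\gamma)$ is positive. Then there is a point of $X$ at which $\gamma\in\Gamma$ and $\sigma_2(\gamma)\ge m$.
\end{proposition}

\begin{proof}
Let $\eta$ be a smooth $(1,1)$-form, not necessarily closed, with $\eta\in\Gamma$ and $\sigma_2(\eta)=1$ everywhere. We have $2Q(\beta,\eta)=\tr(((\tr\eta)I-\eta)\beta)$, and $(\tr\eta)I-\eta$ is positive definite since $\tr\eta^2<(\tr\eta)^2$. By Lemma \ref{lem:linear}, there are a smooth function $\phi$ and a unique constant $\kappa(\eta)$ such that
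\[
Q(\gamma+dd^c\phi,\eta)=\kappa(\eta).
\]
The constant depends continuously on $\eta$. By \eqref{eq:revCS} we have $\sigma_2(\gamma+dd^c\phi)\le\kappa(\eta)^2$, and averaging gives $m\le\kappa(\eta)^2$.

The set of such $\eta$ is path connected, since $\Gamma$ is convex. If $\eta$ is a multiple of $\om$, then $\kappa(\eta)$ is a positive multiple of the average of $\sigma_1(\gamma)$. It follows that $\kappa(\eta)\ge\sqrt m$ for every $\eta$. Evaluating at a maximum point of $\phi$, we obtain
\begin{equation}\label{eq:max}
\max_XQ(\gamma,\eta)\ge\sqrt m .
\end{equation}

Suppose that the conclusion is false. We claim that at each point there is $\eta\in\Gamma$ with
\begin{equation}\label{eq:sep}
Q(\gamma,\eta)<\sqrt{m\,\sigma_2(\eta)}.
\end{equation}
If $\gamma\in\Gamma$, take $\eta=\gamma$. If $\gamma\notin\overline\Gamma$, there is $\eta\in\Gamma$ with $Q(\gamma,\eta)<0$. If $\gamma=0$, any $\eta$ works. If $0\ne\gamma\in\partial\Gamma$, take $\eta=\gamma+\varepsilon\om$ with $\varepsilon>0$ small; the two sides of \eqref{eq:sep} are then of order $\varepsilon$ and $\sqrt\varepsilon$.

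Condition \eqref{eq:sep} is open, convex and homogeneous in $\eta$. A partition of unity therefore gives a global $\eta$ satisfying it, which we can normalize so that $\sigma_2(\eta)=1$. This contradicts \eqref{eq:max}.
\end{proof}

This yields the inequality that is needed below the critical angle.

\begin{proposition}\label{prop:sub}
Let $n=4$ and $\n$ be a dHYM connection with $0<\hth<\pi$. If $S_1<0$, then $S_2+S_1\cot\hth\le0$.
\end{proposition}

\begin{proof}
Define $s\ge0$ by $3s=\max\{0,-\cot\hth\}$. Since $S_1(3s+\cot\hth)\le0$, it is enough to show $S_2\le3sS_1$.

Suppose not, and set $\gamma=s\om-\alpha$. The averages of $\sigma_1(\gamma)$ and $\sigma_2(\gamma)$ are
\[
4s-S_1>0\qquad\mbox{and}\qquad6s^2-3sS_1+S_2>6s^2 .
\]
By Proposition \ref{prop:touch}, there is a point where $\gamma\in\Gamma$ and $\sigma_2(\gamma)>6s^2$. Apply Lemma \ref{lem:angle} at this point. If $\hth\le\pi/2$, then $s=0$ and the lemma gives $\hth<0$. If $\hth>\pi/2$, it gives
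\[
\hth<\frac\pi2+\arctan s<\frac\pi2+\arctan3s=\hth.
\]
Both cases are impossible.
\end{proof}

\subsection{Dimension at most 4}

\begin{theorem}\label{thm:four}
If $n\le4$, every dHYM connection satisfies \eqref{eq:C}.
\end{theorem}

The supercritical cases are the theorems of \cite{CXY,HJ}. We include short proofs of them.

\begin{proof}
Replacing $L$ with its dual, we may assume $\hth\ge0$. By \eqref{eq:Z1}, $Z(1)$ is a positive multiple of $e^{\ii\hth}$. So it suffices to show that $Z$ has no zero on $(1,\infty)$ and that $|\ath-\hth|<2\pi$. This is clear for $n=1$.

\medskip
\emph{The case $n=2$.} Here $Z(t)=t^2-a_2+2\ii a_1t$. If $\hth>0$, then $a_1>0$ and $Z(t)$ stays in the upper half-plane. If $\hth=0$, then $a_1=0$ and $Z(t)=Z(1)+t^2-1>0$.

\medskip
\emph{The case $n=3$.} Here $Z(t)=t(t^2-3a_2)+\ii(3a_1t^2-a_3)$. If $\hth\le\pi/2$, then $3a_2\le1$, and $\re Z(t)>0$ for $t>1$.

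If $\hth>\pi/2$, then $3a_2>1$. Moreover $a_1>0$, since the sum of any two eigenvalues is positive. By \eqref{eq:three} and $a_2\le a_1^2$,
\[
a_1a_3\le a_1^2+a_2^2<4a_1^2a_2 .
\]
Hence $\im Z=9a_1a_2-a_3>0$ at the only zero $t=\sqrt{3a_2}$ of $\re Z$ in $[1,\infty)$. It follows that $Z$ has no zero there and $\ath\in(\pi/2,3\pi/2)$.

\medskip
\emph{The case $n=4$.} By Theorem \ref{thm:nine}, we may assume $\hth<3\pi/2$. We have
\begin{equation}\label{eq:four}
\begin{aligned}
\re Z(t)&=\re Z(1)+(t^2-1)(t^2+1-S_2),\\
\im Z(t)&=t\,(S_1t^2-S_3)=t\,\big(\im Z(1)+(t^2-1)S_1\big).
\end{aligned}
\end{equation}
If $S_1\im Z(1)<0$, then $\im Z$ has exactly one zero $t_*$ in $[1,\infty)$. It satisfies $t_*^2=a_3/a_1>1$, and $\im Z$ changes sign there. Since $\re Z(1)=\cot\hth\,\im Z(1)$, \eqref{eq:four} gives
\begin{equation}\label{eq:cross}
Z(t_*)=(t_*^2-1)\,\big(t_*^2+1-S_2-S_1\cot\hth\big).
\end{equation}

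Suppose that $\hth=0$. If $S_1\ne0$, then $\im Z(t)\ne0$ for $t>1$, so $|\ath|\le\pi$. If $S_1=0$, then $S_2\le0$ by the Hodge index theorem, and $Z(t)$ is real and positive for $t\ge1$.

Suppose that $0<\hth<\pi$, so that $\im Z(1)>0$. If $S_1\ge0$, then $Z(t)$ stays in the upper half-plane. If $S_1<0$, then $Z(t_*)>0$ by \eqref{eq:cross} and Proposition \ref{prop:sub}. In both cases $Z(t)$ avoids $(-\infty,0]$, so $|\ath|<\pi$.

Suppose that $\pi\le\hth<3\pi/2$. By Lemma \ref{lem:super}, we have $\sigma_1(\alpha)>0$, $\sigma_2(\alpha)>2$ and $\sigma_3(\alpha)>0$ everywhere. If $\hth=\pi$, then $\im Z(t)>0$ for $t>1$, so $\ath\in[0,\pi]$. If $\hth>\pi$, then $S_1\im Z(1)<0$, and Proposition \ref{prop:KT} with $m=3$ gives
\[
t_*^2=\frac{a_3}{a_1}\le\frac{a_2^2}{a_1^2}\le a_2=\frac{S_2}6 .
\]
Since $S_2>2$ and $S_1\cot\hth>0$, \eqref{eq:cross} shows that $Z(t_*)<0$. As $t$ decreases, $Z(t)$ thus passes from the upper to the lower half-plane through the negative real axis, and $\ath\in(\pi,2\pi)$.
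\end{proof}

\section{Supercritical counterexamples}\label{sec:five}

\subsection{Preliminaries for the Calabi ansatz}
Let $X\subset\PP^5\times\PP^4$ be the blow-up of $\PP^5$ at the origin of $\CC^5$. Let $H$ be the hyperplane class and $E$ the exceptional class, so that $(xH-yE)^5=x^5-y^5$. For $v\in\CC^5\setminus\{0\}$, set $\rho=\log|v|^2$ and $u=e^\rho/(1+e^\rho)$. The function $u$ extends to a smooth function $X\to[0,1]$. The forms $d(u\,d^c\rho)$ and $dd^c\rho$ are the pullbacks of the two Fubini--Study forms, and they represent $H$ and $H-E$.

For $f\in C^\infty([0,1])$, set
\[
\beta_f=d(f(u)\,d^c\rho)=f(u)\,dd^c\rho+f'(u)\,du\wedge d^c\rho .
\]
Write $f=f(0)+(f(1)-f(0))u+u(1-u)G'(u)$ with $G$ smooth. Since $d^cu=u(1-u)d^c\rho$, the last term contributes $dd^cG(u)$. Hence $\beta_f$ extends to a closed real $(1,1)$-form on $X$ in the class $f(1)H-f(0)E$.

Its eigenvalues with respect to the K\"ahler form $\beta_{1+u}$ are $f/(1+u)$, with multiplicity $4$, and $f'$. So $\beta_x$ is K\"ahler if $x>0$ and $x'>0$ on $[0,1]$. In that case the eigenvalues of $\beta_y$ with respect to $\beta_x$ are $y/x$, with multiplicity $4$, and $y'/x'$. As observed in \cite{JS}, the dHYM equation then asks that $(y+\ii x)^5$ move along a straight line.

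\subsection{Statements}

\begin{theorem}\label{thm:five}
Set $c_0=\cos(2\pi/5)$ and $b_0=(13-4c_0)/(13c_0-4)\approx683$. Fix $b\ge b_0$. For every large integer $k$, the line bundle with $c_1(L)=k(4H-13E)$ has a supercritical dHYM connection with respect to a K\"ahler form in $bH-E$. Moreover:
\begin{itemize}
\item[(a)] if $b=b_0$, then $Z(t_0)=0$ for some $t_0>1$;
\item[(b)] if $b>b_0$, then $Z(t)\ne0$ for $t\ge1$ and $\ath=\hth-2\pi$.
\end{itemize}
Supercritical connections with the same two properties exist on $X\times(\PP^1)^{n-5}$ for every $n>5$.
\end{theorem}

\begin{proof}
Set $w_0=13k+\ii$, $w_1=4k+\ii b$ and $\Delta=w_1^5-w_0^5$. For large $k$, we have $0<\arg w_0<\arg w_1<\pi/5$ and
\[
\im\Delta=5k^4(4^4b-13^4)+O(k^2)>0,
\]
because $13^4/4^4<112<b$. Set $\vartheta=\arg\Delta\in(0,\pi)$.

The segment $w_0^5+u\Delta$, $0\le u\le1$, lies in the upper half-plane. Let $w(u)=y(u)+\ii x(u)$ be its fifth root with $0<\arg w<\pi/5$. Since
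\[
\im\big(\Delta\,\overline{w(u)^5}\big)=\im\big(w_1^5\,\overline{w_0^5}\big)>0,
\]
we have $5\arg w<\vartheta$. From $w'=\Delta/(5w^4)$ we get $\arg w'=\vartheta-4\arg w\in(0,\pi)$. Thus $x>0$ and $x'>0$.

Take $\om=\beta_x\in bH-E$ and $\alpha=\beta_y\in k(4H-13E)$. Then
\[
\sum_j\arctan\lambda_j=4\Big(\frac\pi2-\arg w\Big)+\Big(\frac\pi2-\arg w'\Big)=\frac{5\pi}2-\vartheta>\frac{3\pi}2 .
\]
So $\alpha$ is the Chern form of a supercritical dHYM connection.

The polynomial $q$ is a positive multiple of $(4k+bz)^5-(13k+z)^5$. Its zeros are $z_\zeta=k(13\zeta-4)/(b-\zeta)$ with $\zeta^5=1$, and
\[
\frac{|b-\zeta|^2}{k}\,z_\zeta=b\,(13\re\zeta-4)-(13-4\re\zeta)+\ii\,(13b-4)\im\zeta .
\]
Two of them lie in the upper half-plane. The one with $\zeta=e^{4\pi\ii/5}$ has negative real part. The one with $\zeta=e^{2\pi\ii/5}$ has imaginary part greater than $1$ for large $k$, and its real part has the sign of $b-b_0$. Now (a) follows from \eqref{eq:Zq}, and (b) from Proposition \ref{prop:defect}.

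Taking the product with $(\PP^1,\mathcal O(m))$ and its Fubini--Study forms adds $\arctan m$ to $\hth$ and multiplies $q$ by $z+m$. For large $m$ the angle stays supercritical. This proves the last assertion.
\end{proof}

\section{Hypercritical counterexamples}\label{sec:ten}

\subsection{Preliminaries for fibrations by curves}
The next lemma is an adiabatic limit argument in the style of Fine \cite{Fine}. The J-equation on general holomorphic submersions is studied by Murakami \cite{Mur}. We give a direct proof for one-dimensional fibers, since we need the precise contribution of the class $D$.

\begin{lemma}\label{lem:curve}
Let $\pi:X\to Y$ be a holomorphic submersion with connected one-dimensional fibers and $\dim Y\geq1$. Let $W$ be a K\"ahler class on $X$ of degree $v$ on the fibers, and $D$ be a real $(1,1)$-class of degree $0$ on the fibers. Then
\[
W_Y=\frac1{2v}\,\pi_*(W^2-D^2)
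\]
is a K\"ahler class. If $(A,W_Y)$ is J-solvable, then $(N\pi^*A+W+D,\ W)$ is J-solvable for all large $N$.
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\om\in W$. Solving the Poisson equation on each fiber, with mean value zero, we find a smooth closed $(1,1)$-form $h\in W+D$ that agrees with $\om$ on every fiber. Split $TX$ into the vertical bundle and its $h$-orthogonal complement, which we identify with $\pi^*TY$. Write $h=h_V+h_H$ accordingly. Let $\om_H$ be the purely horizontal part of $\om$; it is positive definite. Since the purely vertical part of $\om$ is $h_V$,
\[
\pi_*(h^2)=2\pi_*(h_H\wedge h_V),\qquad
\pi_*(h\wedge\om)=\pi_*(h_H\wedge h_V)+\pi_*(\om_H\wedge h_V).
\]
Hence the fiberwise average of $\om_H$ is
\[
\om_Y:=\frac1v\,\pi_*(\om_H\wedge h_V)=\frac1v\,\pi_*\Big(h\wedge\om-\frac{h^2}2\Big).
\]
This form is positive and closed, and it represents $W_Y$.

Take a K\"ahler form $\alpha_Y\in A$ such that $\tr_{\alpha_Y}\om_Y$ is a constant $m$. The function $\psi=\tr_{\alpha_Y}\om_H-m$ has mean value zero on each fiber. So there is $\phi\in C^\infty(X)$ with $dd^c\phi=\psi\,h_V$ on each fiber. Set
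\[
\alpha_N=N\pi^*\alpha_Y+h+N^{-1}dd^c\phi .
\]
In a frame adapted to the splitting and unitary for $h_V+\pi^*\alpha_Y$, we have, uniformly on $X$,
\[
\alpha_N=\begin{pmatrix}1+\psi/N&O(N^{-1})\\ O(N^{-1})&NI+O(1)\end{pmatrix},\qquad
\alpha_N^{-1}=\begin{pmatrix}1-\psi/N&0\\0&I/N\end{pmatrix}+O(N^{-2}).
\]
Thus $\alpha_N$ is K\"ahler for large $N$, and
\[
\tr_{\alpha_N}\om=1+\frac{\tr_{\alpha_Y}\om_H-\psi}N+O(N^{-2})=1+\frac mN+O(N^{-2}).
\]
The constant $c$ of the pair $([\alpha_N],W)$ is a mean value of this function, so $\tr_{\alpha_N}\om=c+O(N^{-2})$.

On the other hand, $\alpha_N\le KN\om$ with $K$ independent of $N$. So every eigenvalue $\mu_k$ of $\om$ with respect to $\alpha_N$ is at least $1/(KN)$. For large $N$ we obtain
\[
\sum_{j\ne k}\mu_j\le c+O(N^{-2})-\frac1{KN}<c,\]
and Theorem \ref{thm:SW} applies.
\end{proof}

\subsection{Statements}

\begin{theorem}\label{thm:approx}
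Let $B_0$ be a projective manifold of dimension $d\ge1$ with nef rational classes $A,\Lambda$. Set $n=d+2$ and
\[
p(z)=\sum_{j=2}^n\binom nj\,(A^{n-j}\cdot\Lambda^{j-2})\,z^j .
\]
Then $p$ is a limit of positive multiples of polynomials $\int_X(A_X+zW)^n$, where $X$ is a projective $n$-fold and $(A_X,W)$ is a J-solvable pair of rational classes.
\end{theorem}

\begin{proof}
The set of such limits is closed, so we may assume that $A$ and $\Lambda$ are ample. We omit pullbacks from the notation.

\medskip
\emph{Step 1: a finite cover.}
Let $C$ be a smooth projective curve of genus $d$, with Jacobian $J$ and theta class $\Theta$. Choosing $d+1$ general sections of very ample bundles, we get finite morphisms $B_0\to\PP^d$ and $J\to\PP^d$ that pull back the hyperplane class to positive multiples of $A$ and $\Theta$. Compose one of them with a general automorphism of $\PP^d$. By Kleiman's transversality theorem \cite{Kle}, $B_0\times_{\PP^d}J$ is then smooth of pure dimension $d$.

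Let $B$ be one of its connected components. It is finite over both $B_0$ and $J$; let $\delta$ be its degree over $B_0$. On $B$, the classes $A$ and $\Lambda$ are ample, and $\Theta=rA$ for some $r>0$.

\medskip
\emph{Step 2: the Poincar\'e twist.}
Set $Y=C\times B$, and let $e$ be the class of a point of $C$. Let $\mathcal P\in H^1(C)\otimes H^1(J)$ be the first Chern class of the normalized Poincar\'e bundle of degree $0$. It satisfies $\mathcal P^2=-2e\,\Theta$; see \cite[Chapter VIII, \S2]{ACGH}.

Apply Lemma \ref{lem:curve} to $Y\to B$ with the K\"ahler class $e+\Lambda$ and $D=k\mathcal P$, where $k$ is an integer. The resulting class on $B$ is $\Lambda+k^2rA$. For fixed K\"ahler forms in $A$ and $\Lambda$, the pair $(A,\Lambda+k^2rA)$ has
\[
\mu_j=k^2r+O(1),\qquad c=dk^2r+O(1).
\]
By Theorem \ref{thm:SW}, this pair is J-solvable for large $k$. Fix such a $k$. Then $(A_Y,e+\Lambda)$ is J-solvable for all large integers $N_1$, where
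\[
A_Y=N_1A+e+\Lambda+k\mathcal P .
\]

\medskip
\emph{Step 3: a $\PP^1$-bundle.}
For rational $\varepsilon>0$, the classes $M_1=\Lambda+\varepsilon e$ and $M_2=e+\varepsilon\Lambda$ are ample on $Y$. Take an integer $\ell>0$ and line bundles $\mathcal M_i$ with $c_1(\mathcal M_i)=\ell M_i$. Let $\pi:X=\PP(\mathcal M_1\oplus\mathcal M_2)\to Y$ be the bundle of one-dimensional quotients. The class $W=c_1(\mathcal O_X(1))/\ell$ is ample, and
\begin{equation}\label{eq:segre}
\ell\,\pi_*W^j=\sum_{i=0}^{j-1}M_1^{\,j-1-i}M_2^{\,i}\qquad(j\ge1).
\end{equation}
Apply Lemma \ref{lem:curve} to $\pi$ with $D=0$. Here $v=1/\ell$ and
\[
W_Y=\frac{M_1+M_2}2=\frac{1+\varepsilon}2\,(e+\Lambda).
\]
By Step 2, $(N_2A_Y+W,W)$ is J-solvable for all large integers $N_2$. Hence so is $(A_X,W)$, where
\[
A_X=\frac{N_2A_Y+W}{N_1N_2}=A+\frac{e+\Lambda+k\mathcal P}{N_1}+\frac W{N_1N_2}.
\]

\medskip
\emph{Step 4: the limit.}
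The manifold $X$ does not depend on $N_1$ or $N_2$, and $A_X\to A$ as $N_1\to\infty$. So it is enough to show that
\[
\frac\ell\delta\int_X(A+zW)^n\longrightarrow p(z)\qquad(\varepsilon\to0).
\]
The coefficients of $z^0$ and $z^1$ vanish because $A^{d+1}=0$. Let $j\ge2$. Since $e^2=0$, the right-hand side of \eqref{eq:segre} tends to $\Lambda^{j-1}+e\Lambda^{j-2}$. The product $A^{n-j}\Lambda^{j-1}$ is zero, as it has $d+1$ factors from $B$. Therefore
\[
\ell\int_XA^{n-j}W^j\longrightarrow\int_Ye\,A^{n-j}\Lambda^{j-2}=\delta\int_{B_0}A^{n-j}\Lambda^{j-2},
\]
as required.
\end{proof}

\begin{theorem}\label{thm:ten}
Let $n\ge10$ and $\varepsilon>0$. For each of the following properties, there are a projective $n$-fold with a K\"ahler form, an ample line bundle, and a dHYM connection with $\hth>n\pi/2-\varepsilon$ that has this property.
\begin{itemize}
\item[(a)] $Z(t_0)=0$ for some $t_0>1$.
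\item[(b)] $Z(t)\ne0$ for $t\ge1$, and $\ath\le\hth-2\pi$.
\end{itemize}
In (b), the K\"ahler class can be taken to be rational. For any $m$, we can also achieve $\ath\le\hth-2\pi m$ if $n$ is large enough.
\end{theorem}

\begin{proof}
Let $B_0$ be the blow-up of $\PP^8$ along a linear $\PP^2$. Let $A$ be the pullback of the hyperplane class of $\PP^8$, and $\Lambda$ the pullback of the hyperplane class under the projection $B_0\to\PP^5$. Then $A^{8-i}\cdot\Lambda^i$ equals $1$ for $i\le5$ and $0$ for $i\ge6$. The polynomial of Theorem \ref{thm:approx} is therefore
\[
p(z)=\sum_{j=2}^7\binom{10}jz^j .
\]
By Lemma \ref{lem:unstable}, it has a zero in the open first quadrant. By Theorem \ref{thm:approx} and Hurwitz's theorem, there is a J-solvable rational pair $(A_X,W)$ on a projective $10$-fold such that $\int_X(A_X+zW)^{10}$ has a zero $z_0$ in the open first quadrant. Products with copies of $\PP^1$ give the same in every dimension $n\ge10$.

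For $s\ge0$, the pair $(A_X,W+sA_X)$ is J-solvable. Let $z_i$ be the zeros of $\int_X(A_X+zW)^n$. None lies in $[0,\infty)$, since the coefficients are positive. The zeros $z_i(s)$ of $\int_X(A_X+z(W+sA_X))^n$ are given by
\[
\frac1{z_i(s)}=\frac1{z_i}-s .
\]
For (a), take $s=\re(1/z_0)>0$, so that $z_0(s)$ lies on the positive imaginary axis. For (b), take a small rational $s>0$ such that $z_0(s)$ is in the open first quadrant and no $z_i(s)$ is purely imaginary.

Fix a K\"ahler form $\om\in W+sA_X$. Let $k$ be a large integer such that $kA_X=c_1(L)$ for an ample line bundle $L$. By Lemma \ref{lem:JtodHYM}, $L$ has a hypercritical dHYM connection with $\hth>n\pi/2-\varepsilon$. The zeros of its polynomial $q$ are the numbers $kz_i(s)$, and $\im(kz_0(s))>1$ for large $k$. Then \eqref{eq:Zq} gives (a), and Proposition \ref{prop:defect} gives (b).

For the last assertion, take instead $B_0=\PP^{n-2}$ and let $A=\Lambda$ be the hyperplane class. Then $p(z)=(1+z)^n-1-nz$, and $p(\zeta/n)\to e^\zeta-1-\zeta$ locally uniformly as $n\to\infty$. The limit has infinitely many zeros by Hadamard's factorization theorem. Those with $|1+\zeta|>1$ are not real and have positive real part. So $p$ has at least $m$ zeros in the open first quadrant when $n$ is large. The argument for (b) then gives $N\ge m$ in Proposition \ref{prop:defect}.
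\end{proof}

\begin{remark}
In case (a) of Theorems \ref{thm:five} and \ref{thm:ten}, Theorem \ref{thm:vol} shows that $L$ has no dHYM connection of any angle for any K\"ahler form in $t_0[\om]$, although it has one for $\om$.

For $5\le n\le9$, the supremum of the angles at which \eqref{eq:C} can fail lies in the interval $((n-2)\pi/2,(n-1)\pi/2]$, by Theorems \ref{thm:nine} and \ref{thm:five}. We do not determine its exact value.
\end{remark}

\appendix

\section{Algebraic lemmas}\label{app:alg}

\subsection{Angles in dimension 4}
For $\lambda\in\R^4$, set $\theta(\lambda)=\sum_j\arctan\lambda_j$.

\begin{lemma}\label{lem:super}
If $\theta(\lambda)\ge\pi$, then $\sigma_2(\lambda)>2$ and $\sigma_3(\lambda)\ge\sigma_1(\lambda)>0$.
\end{lemma}

\begin{proof}
As $s$ runs over $\R$, the sum $\sum_j\arg(\lambda_j+s+\ii)$ decreases strictly from $4\pi$ to $0$. Its value at $s=0$ is $2\pi-\theta(\lambda)\le\pi$. Hence the cubic
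\[
\im\prod_j(\lambda_j+s+\ii)=4s^3+3\sigma_1s^2+(2\sigma_2-4)s+(\sigma_3-\sigma_1)
\]
has three distinct zeros in $(-\infty,0]$. The claims follow from the signs of its coefficients.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $s\ge0$ and $\nu_j=s-\lambda_j$. Suppose that $\sigma_1(\nu)>0$ and $\sigma_2(\nu)>6s^2$. Then $\theta(\lambda)<\pi/2+\arctan s$. If $s=0$, then $\theta(\lambda)<0$.
\end{lemma}

\begin{proof}
Assume $\lambda_1\ge\dots\ge\lambda_4$. Since $\sigma_1(\nu)^2\ge\frac83\sigma_2(\nu)>16s^2$, we have $\sigma_1(\lambda)<0$, and so $\lambda_2+\lambda_4<0$. Thus
\begin{equation}\label{eq:13}
\theta(\lambda)<\arctan\lambda_1+\arctan\lambda_3 .
\end{equation}
Since $|\nu|^2<\sigma_1(\nu)^2$, we have $\nu_4<\sigma_1(\nu)$, that is, $\lambda_1+\lambda_2+\lambda_3<3s$. In particular $\lambda_3<s$, which proves the first claim.

Let $s=0$. If $\lambda_2\ge0$, then $\lambda_1+\lambda_3<0$, and \eqref{eq:13} gives $\theta(\lambda)<0$. If $\lambda_2<0$, then $\lambda_3,\lambda_4<0$ and
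\[
\arctan\lambda_1<\arctan(|\lambda_2|+|\lambda_3|)\le\arctan|\lambda_2|+\arctan|\lambda_3|,
\]
so again $\theta(\lambda)<0$.
\end{proof}

\subsection{Zeros of polynomials}
The next two lemmas are due to Henk, Hern\'andez Cifre and Saor\'in \cite{HHS}, and the first is a case of the stability criterion of Nie and Xie \cite{NX}. We give elementary proofs.

\begin{lemma}\label{lem:stable}
Let $1\le n\le9$ and $b_0,\dots,b_n$ be a positive log-concave sequence. Then all zeros of $\sum_j\binom njb_jz^j$ have negative real part.
\end{lemma}

\begin{proof}
These sequences form a connected set that contains $(1,\dots,1)$, whose polynomial is $(1+z)^n$. So it suffices to exclude a zero $\ii\tau$ with $\tau>0$.

Suppose there is one, and set $c_j=\binom njb_j\tau^j$. Then $\sum_k(-1)^kc_{2k}=\sum_k(-1)^kc_{2k+1}=0$. Set $r_j=c_{j+2}/c_j$. For $1\le j\le n-2$ and $j'=n-1-j$, log-concavity gives
\begin{equation}\label{eq:49}
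\frac{r_j}{r_{j-1}}\le\frac j{j+2}\cdot\frac{j'}{j'+2}\le\frac49 .
\end{equation}
The last step holds because $j+j'\le8$ and $\log(x/(x+2))$ is increasing and concave.

Fix a parity and let $c_i$ be a largest term of that parity. Set $u=c_{i-2}/c_i$ and $v=c_{i+2}/c_i$, where missing terms are zero. By \eqref{eq:49}, $uv\le16/81$, and the terms of this parity decrease away from $c_i$ on both sides. Since their alternating sum vanishes, $u+v\ge1$.

Hence $x=\max\{u,v\}\in[1/2,1]$ satisfies $x(1-x)\le uv<2/9$, which forces $x>2/3$. So $r_j\in(2/3,3/2)$ for some $j$ of the given parity. Using both parities, we obtain $j_1<j_2$ with $r_{j_2}/r_{j_1}>4/9$. This contradicts \eqref{eq:49}.
\end{proof}

\begin{lemma}\label{lem:unstable}
The polynomial $\sum_{j=2}^7\binom{10}jz^j$ has a zero in the open first quadrant.
\end{lemma}

\begin{proof}
It equals $3z^2f(z)$, where $f(z)=15+40z+70z^2+84z^3+70z^4+40z^5$. For $t>0$ and $T=t^2$,
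\[
\re f(\ii t)=15-70T+70T^2,\qquad \im f(\ii t)=t\,(40-84T+40T^2).
\]
The first quadratic equals $0.3$ at $T=0.7$ and increases for $T\ge0.7$. The second equals $0.8$ at $T=0.7$ and decreases for $T\le0.7$.

So $f(\ii t)$ starts at $15$, lies in the upper half-plane for $0<T\le0.7$, and lies in the right half-plane for $T\ge0.7$. It never vanishes, and its argument increases by $\pi/2$ in total on $[0,\infty)$. Thus $f$ has three zeros in the left half-plane and two in the right half-plane. The latter two are not real, since the coefficients are positive.
\end{proof}

\section{Notation}\label{app:not}

\begin{center}
\begin{tabular}{|l|l|}
\hline
Symbol & Definition\\ \hline\hline
$\alpha$ & The Chern form $\ii F_\n/2\pi$\\
$\lambda_j$, $\mu_j$ & The eigenvalues of $\alpha$ with respect to $\om$, and their inverses\\
$V(\n)$ & $\int_X\sqrt{\det(\id_{TX}+\alpha^\sharp)}\,\vol$\\
$a_k$, $S_k$ & $a_k=c_1(L)^k\cdot[\om]^{n-k}/[\om]^n$ and $S_k=\binom nka_k$\\
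$Z(t)$, $q(z)$ & The polynomials \eqref{eq:Z} and \eqref{eq:q}\\
$\hth$, $\ath$ & The lifted angle and the algebraic lifted angle\\
$\Gamma$, $Q$ & The cone $\{\sigma_1>0,\ \sigma_2>0\}$ and the polarization of $\sigma_2$\\
$\pi_*$ & Integration along the fibers of $\pi$\\ \hline
\end{tabular}
\end{center}

\end{document}
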